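\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}

\title{Fixation and its failure for $\cU$-Ising dynamics on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $\cU$-Ising and $\cU$-voter dynamics, which are zero-temperature spin dynamics with general local rules, started from i.i.d.\ spins with a strong bias towards plus. Morris (2017) conjectured that both fixate at plus whenever the update family $\cU$ is critical. We disprove the $\cU$-Ising conjecture: there are critical families on $\Z^2$ for which every vertex flips infinitely often, however strong the bias. These families have exactly three stable directions, and we show that there are no other counterexamples in the plane. For every critical family with at least four stable directions, both dynamics fixate.

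The proofs use a spacetime multiscale recursion in which a minus droplet may take exponential time to disappear. The two cases are separated by whether droplets lose perimeter when they merge.
\end{abstract}

\section{Introduction}

A basic question about a ferromagnet at zero temperature is whether an initial majority eventually takes over. Fontes, Schonmann and Sidoravicius~\cite{FSS} proved that it does for Glauber dynamics on $\Z^d$, $d\ge2$, if the initial spins are i.i.d.\ and sufficiently biased. Morris~\cite{Mo11} showed that the required bias tends to zero as $d\to\infty$. Recently, Gheissari and Sly~\cite{GS} proved the positive-temperature analogue in two dimensions.

This paper concerns the universality of this phenomenon. An \emph{update family} $\cU$ is a finite nonempty collection of finite nonempty subsets of $\Z^2\setminus\{0\}$, called \emph{rules}. A rule $X$ \emph{disagrees} with a vertex $x$ if every spin in $x+X$ is opposite to the spin at $x$. Morris~\cite{Mo17} introduced two Markov processes $(\sigma_t)_{t\ge0}$ on $\{+,-\}^{\Z^2}$.
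\begin{itemize}
\item In the \emph{$\cU$-Ising dynamics}, $x$ flips at rate $1$ if some rule disagrees with it, and otherwise does not flip.
\item In the \emph{$\cU$-voter dynamics}, $x$ flips at a rate equal to the fraction of rules that disagree with it.
\end{itemize}
Let the initial spins be i.i.d., each plus with probability $p$. The dynamics \emph{fixates at plus} if almost surely every vertex is plus from some time on. Write $p_c^{\rm Is}(\cU)$ and $p_c^{\rm vot}(\cU)$ for the infimum of the $p$ at which this happens.

Bollob\'as, Smith and Uzzell~\cite{BSU} classified update families as follows. A direction $u$ is \emph{unstable} if some rule lies in the half-plane $\mathbb H_u=\{x:\ip xu<0\}$, and \emph{stable} otherwise. The set $\cS$ of stable directions is a finite union of closed, possibly degenerate, arcs with rational endpoints. The family is \emph{critical} if every open semicircle meets $\cS$ and some semicircle meets $\cS$ in a finite set. In particular, a critical family has at least three stable directions. Up to the rate at which ties are broken, zero-temperature Glauber dynamics is the $\cU$-Ising dynamics whose rules are the pairs of nearest neighbors. This family is critical and has four stable directions.

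Morris~\cite{Mo17} conjectured that $p_c^{\rm Is}(\cU)<1$ and $p_c^{\rm vot}(\cU)<1$ for every critical family. To our knowledge, the best result on these conjectures is due to Blanquicett~\cite{Bl}. He proved fixation for critical families whose finite minus droplets disappear in polynomial time, and gave a sufficient condition for that property. For a general critical family, the available bound on the lifetime of a droplet is exponential in its diameter. The closest earlier work in that regime is that of Chen~\cite{Ch92,Ch94} on the contact process in which a birth needs two occupied nearest neighbors. Chen showed that the empty state is stable under sparse initial perturbations on $\Z^2$, and can be unstable in dimension three and higher.

\subsection{Main results}

Our first result disproves the conjecture for the $\cU$-Ising dynamics.

\begin{thm}\label{thm:counter}
Fix any three rational directions whose convex hull contains the origin in its interior. There is a critical family $\cU$ whose stable directions are exactly these three, with the following property. For every $p\in(0,1)$, almost surely every vertex flips infinitely often under the $\cU$-Ising dynamics. In particular, $p_c^{\rm Is}(\cU)=1$.
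\end{thm}

The family is explicit: a vertex flips if it lies in the smallest triangle, with the three given outer normals, that contains the opposite spins within a large distance $R$. Our second result proves both conjectures for all other stable sets, with no assumption on the lifetime of droplets.

\begin{thm}\label{thm:fix}
Let $\cU$ be a critical family with at least four (possibly infinitely many) stable directions. Consider either the $\cU$-Ising or the $\cU$-voter dynamics. For every $\alpha>0$ there exists $p_0<1$ such that for all $p\ge p_0$ and $t\ge1$,
\[
\P(\sigma_s(0)=-\text{ for some }s\ge t)\le t^{-\alpha}\,.
\]
In particular, $p_c^{\rm Is}(\cU)<1$ and $p_c^{\rm vot}(\cU)<1$.
\end{thm}

Together, the theorems determine which critical stable sets $\cS$ force fixation: $p_c^{\rm Is}(\cU)<1$ for \emph{every} family with stable set $\cS$ if and only if $|\cS|\ge4$.

\begin{remark}
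We do not settle the $\cU$-voter conjecture for families with exactly three stable directions. Our counterexample uses the fact that the $\cU$-Ising flip rate stays equal to $1$ as the number of rules grows.
\end{remark}

\subsection{Proof sketch}

\subsubsection{Fixation with four stable directions}

We adapt the spacetime multiscale scheme of~\cite{GS}, a descendant of the one in~\cite{FSS}. At each scale, the bad region is covered by well-separated sets, and each set is cured by a local dynamics with plus boundary conditions. A buffer keeps the local and global dynamics equal for much longer than information needs to cross it. Whatever is too large to be cured is controlled by the linear speed of information propagation. For us the covering sets are \emph{droplets}, polygons with stable outer normals, and the buffers are the plus regions between them.

The scheme of~\cite{GS} takes as input a quasi-polynomial curing time. Here, a droplet of size $r$ may survive for time $\tau=e^{Cr}$. It is therefore not enough to know that bad regions are rare. We must keep track of the rate $\gamma$ in a bound $e^{-\gamma\phi(D)}$ on the probability of a droplet $D$, where $\phi$ is a weighted perimeter. The danger comes from a droplet of size $r$ attaching to the side of a droplet of size $\tau$. There are about $\tau$ places to attach, so this may lower $\gamma$ by a constant at every scale.

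With at least four stable directions, this entropy is paid for. A droplet that has survived for time $\tau$ has all its sides of length at least $c\log\tau$. When it attaches to another droplet away from the corners, $c\log\tau$ of its perimeter is wasted. For example, a square attached to the middle of a side of a larger square extends the bounding box in only one direction. For large $\gamma$ the waste beats the entropy, and the losses in $\gamma$ are summable over the scales.

\subsubsection{Non-fixation with three stable directions}

A small triangle can touch a side of a large one with its tip, at any position, and nothing is wasted. We show that the loss in $\gamma$ is then real. If a triangle of size $r$ can be built with probability $e^{-\gamma r}$, then one of size $L=e^{16r}$ can be built with probability $e^{-(\gamma-1)L}$, as long as $\gamma\ge2$. The initial value of $\gamma$ is huge when $p$ is close to $1$, but it is finite. After finitely many exponentiations of the scale, long-lived triangles are common enough to feed a triangle that grows forever.

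The long lifetime of triangles comes from a comparison with a noisy automaton, which we analyze by a version of Toom's argument~\cite{To} in the form given by Berman and Simon~\cite{BS} and G\'acs~\cite{Ga}. All the arguments are given in full below.

\section{The multiscale framework}\label{sec:framework}

In Sections~\ref{sec:framework} and~\ref{sec:prob}, $\cU$ is as in Theorem~\ref{thm:fix}, and $c,C$ denote positive constants depending only on $\cU$. This section reduces Theorem~\ref{thm:fix} to a single inductive step.

\subsection{The grand coupling}\label{sec:coupling}

Let $M_t$ be the set of minus vertices at time $t$, and let $R\in\mathbb N$ bound the Euclidean norm of all elements of rules. Give each vertex two independent rate-$1$ Poisson processes on $\R$, of \emph{birth rings} and of \emph{death rings}. Label each ring by an independent uniformly chosen rule. The voter dynamics examines the label of a ring, and the Ising dynamics examines all rules. At a birth ring, $x$ becomes minus if $x+X$ is all minus for an examined rule $X$. At a death ring, $x$ becomes plus if $x+X$ is all plus for an examined rule $X$.

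Let $\Phi_{s,t}(A)$ be the minus set at time $t$ when the minus set at time $s$ is $A\cap\Z^2$. It is increasing in $A$. If $u$ is stable, every rule has an element $y$ with $\ip yu\ge0$. Hence for bounded $A$,
\begin{equation}\label{eq:stable}
\max\{\ip xu:x\in\Phi_{s,t}(A)\}\quad\text{is non-increasing in }t\,.
\end{equation}

\subsection{Droplets and their buffers}

Every open semicircle contains a rational stable direction. By compactness, we can fix primitive integer vectors $u_1,\dots,u_m$, in distinct stable directions and with $m\ge4$, whose convex hull contains the origin in its interior. If $\cS$ is finite, we use all of $\cS$. Fix positive integers $w_i$ with $\sum_iw_iu_i=0$.

\begin{definition}
A \emph{droplet} is a nonempty set $D=\{x\in\R^2:\ip x{u_i}\le h_i\text{ for all }i\}$ such that each $h_i=h_i(D)$ is an integer and equals $\max_{x\in D}\ip x{u_i}$. Its $i$-th \emph{side} is the set where this maximum is attained. It is \emph{$r$-round} if all $m$ sides have length at least $r$. Its \emph{weighted perimeter} is
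\begin{equation}\label{eq:phi}
\phi(D)=\sum_iw_ih_i(D)=\sum_iw_i\big(h_i(D)-\ip z{u_i}\big)\qquad\text{for any }z\in\R^2\,.
\end{equation}
\end{definition}

Taking $z\in D$ shows that $\phi(D)$ is a nonnegative integer comparable to the diameter of $D$. So $\phi(D)\ge cr$ if $D$ is $r$-round. For $n\ge1$, at most $Cn^m$ droplets with $\phi(D)\le n$ come within distance $n$ of a given point.

The \emph{hull} of a finite subset of $\Z^2$ is the smallest droplet containing it. The \emph{join} $D\vee D'$ is the droplet with support numbers $\max\{h_i(D),h_i(D')\}$. Each of its sides contains the corresponding side of $D$ or of $D'$, so the join of $r$-round droplets is $r$-round. Fix a $1$-round droplet $\Delta$ containing the unit disc. If $D$ is $r$-round and $n\in\mathbb N$, then $D+n\Delta$ is an $(r+n)$-round droplet with weighted perimeter $\phi(D)+n\phi(\Delta)$.

By~\eqref{eq:stable}, $\Phi_{s,t}(D)\subset D$, and this set depends only on the rings in $D$. If the droplets $D_j$ are at pairwise distance more than $2R$, then no update sees two of them. Therefore the local and global dynamics agree for all time:
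\begin{equation}\label{eq:buffer}
\Phi_{s,t}\Big(\bigcup_jD_j\Big)=\bigcup_j\Phi_{s,t}(D_j)\qquad\text{for all }t\ge s\,.
\end{equation}

\subsection{Sparse covers of the minus set}

\begin{definition}
A random finite set $\cD$ of droplets is \emph{$(r,\gamma)$-sparse} if its members are $r$-round and, for all distinct droplets $D_1,\dots,D_n$,
\[
\P(D_1,\dots,D_n\in\cD)\le\prod_{j\le n}e^{-\gamma\phi(D_j)}\,.
\]
It is a \emph{cover at time $s$} if its union contains $M_s$, and it is determined by $M_0$ and the rings in $(0,s]$.
\end{definition}

\begin{prop}\label{prop:step}
There exist $C_1,\gamma_*\ge1$ such that for every $\gamma_0\ge4\gamma_*$, the following holds for all sufficiently large integers $r$ and all $\gamma\in[\gamma_0/2,\gamma_0]$. Suppose that $M_0$ is finite and that there is an $(r,\gamma)$-sparse cover at time $s$. Set $\tau=e^{C_1r}$. Then
\begin{enumerate}
\item there is a $(2r,\gamma-r^{-1/2})$-sparse cover at time $s+\tau$;
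\item $\P(0\in M_t\text{ for some }t\in[s,s+\tau])\le e^{-c\gamma r}$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:fix} assuming Proposition~\ref{prop:step}}

Fix $\gamma_0\ge4\gamma_*$ and a large integer $r_0$. Starting from $t_0=0$, define
\[
r_k=2^kr_0\,,\qquad t_{k+1}=t_k+e^{C_1r_k}\,,\qquad\gamma_{k+1}=\gamma_k-r_k^{-1/2}\,.
\]
For large $r_0$, we have $\gamma_k\ge\gamma_0/2$ for all $k$. Suppose that $1-p\le e^{-\gamma_0r_0\phi(\Delta)}$, and for the moment make all spins outside $[-n,n]^2$ initially plus. Then $\{x+r_0\Delta:x\in M_0\}$ is an $(r_0,\gamma_0)$-sparse cover at time $0$. By induction, Proposition~\ref{prop:step} gives
\[
\P(0\in M_s\text{ for some }s\in[t_k,t_{k+1}])\le e^{-c\gamma_0r_k}\qquad\text{for all }k\,.
\]
This bound does not depend on $n$. Up to any finite time, the spin at the origin almost surely depends on finitely many initial spins, so the bound persists as $n\to\infty$. If $t\in[t_k,t_{k+1}]$, then $t\le e^{2C_1r_k}$, while summing over scales gives
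\[
\P(0\in M_s\text{ for some }s\ge t)\le2e^{-c\gamma_0r_k}\,.
\]
The right-hand side is at most $t^{-\alpha}$ if $\gamma_0$ is large enough. \qed

\section{Bounding the probabilities of droplets}\label{sec:prob}

In this section we prove Proposition~\ref{prop:step}. Throughout, $r$ is large depending on $\cU$ and $\gamma_0$. With $C_1\ge2$ the constant of Lemma~\ref{lem:cure} below, set
\[
\tau=e^{C_1r}\,,\qquad\lambda=\lceil\tau^2\rceil\,,\qquad L=\tau^3\,,\qquad\gamma'=\gamma-r^{-2/3}\,.
\]

\subsection{The speed of information}

A \emph{chain} is a sequence of rings at increasing times, with consecutive rings at vertices within distance $R$. Let $F$ be the set of vertices at which a chain of $\lambda$ rings in $(s,s+\tau]$ ends. Call $z\in\lambda\Z^2$ \emph{fast} if the square $z+[-\lambda/2,\lambda/2]^2$ meets $F$.

\begin{lemma}\label{lem:speed}
For all bounded $A,B$ and all $t\in[s,s+\tau]$,
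\[
\Phi_{s,t}(A\cup B)\subset\Phi_{s,t}(B)\cup(A+\lambda R\Delta)\cup F\,.
\]
Any $n$ given points of $\lambda\Z^2$ are all fast with probability at most $e^{-cn\lambda r}$.
\end{lemma}

\begin{proof}
A disagreement between the two processes can only be created at a ring, and only if there is already a disagreement within distance $R$. Tracing a disagreement at $x$ back to time $s$ gives a chain that leads from $A$ to $x$. If it has fewer than $\lambda$ rings, then $x\in A+\lambda R\Delta$. Otherwise $x\in F$.

The expected number of chains of $\lambda$ rings ending at a given vertex is at most $(C\tau)^\lambda/\lambda!$. So $z$ is fast with probability at most $C\lambda^2(C\tau/\lambda)^\lambda\le e^{-\lambda r}$. This event depends only on rings within distance $C\lambda$ of $z$. Hence among any $n$ such events, at least $cn$ are independent.
\end{proof}

\subsection{Curing short sides}

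\begin{lemma}\label{lem:cure}
There exists $C_1\ge2$ such that the following holds for large $r$ and every droplet $D$ with $\phi(D)\le r^2$. Except with probability $e^{-r^3}$, there is a time $t\le e^{C_1r}$ at which $\Phi_{0,t}(D)$ is empty or has a $2r$-round hull.
\end{lemma}

\begin{proof}
We exhibit a non-increasing quantity that takes at most $Cr^4$ values and has the following property. Until the required time has come, it decreases (or the minus set becomes empty) during the next $2r+1$ units of time with conditional probability at least $e^{-Cr}$. Splitting $[0,e^{C_1r}]$ into $Cr^4$ equal periods then bounds the probability of failure by $Cr^4\exp(-ce^{(C_1-C)r}/r^5)$. This is at most $e^{-r^3}$ for large $C_1$.

\smallskip\noindent\emph{Case 1: $\cS$ is infinite.} Then $\cS$ contains a nondegenerate arc. Its interior is disjoint from a semicircle that contains finitely many stable directions, so the opposite arc lies in the closure of that semicircle. We can therefore choose an irrational stable direction $u$ with $-u$ unstable, and a rule $X_0\subset\mathbb H_{-u}$. Our quantity is the maximum of $\ip xu$ over the minus set. It is non-increasing by~\eqref{eq:stable}, and $D$ has at most $Cr^4$ lattice points. The maximizer $x$ is unique and $x+X_0$ is all plus. Thus a death ring at $x$ labeled $X_0$ decreases the maximum.

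\smallskip\noindent\emph{Case 2: $\cS$ is finite.} Our quantity is the weighted perimeter of the hull of the minus set. Suppose that side $i$ of the hull is shorter than $2r$. The direction $-u_i$ is a limit of other directions that are unstable, and there are finitely many rules. So there are a rule $X_0$ and a direction $v$, not parallel to $u_i$, such that
\[
\ip y{u_i}\ge0\quad\text{and}\quad\ip yv<0\qquad\text{for all }y\in X_0\,.
\]
Let $y_1,\dots,y_n$, with $n\le2r+1$, be the lattice points of side $i$ in increasing order of $\ip\cdot v$. Consider the event that for each $j\le n$, during the $j$-th of the next $n$ units of time, $y_j$ has a death ring labeled $X_0$ and no $y_l$ with $j-R\le l\le j$ has a birth ring. It has probability at least $c^n$.

We claim that on this event $y_1,\dots,y_j$ are all plus after $j$ units of time. Assume this for $j-1$. Since $u_i$ is stable, a birth on side $i$ requires another minus on that side within distance $R$. So during the $j$-th unit there is no first birth among the $y_l$ with $l<j-R$, and the event excludes births at $y_{j-R},\dots,y_j$. Every point of $y_j+X_0$ is outside the hull or among $y_1,\dots,y_{j-1}$, so the death ring makes $y_j$ plus. This proves the claim. After $n$ units of time the side is cleared, and $h_i$ has decreased.
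\end{proof}

\subsection{Merging droplets}

The next lemma is the only place where we use $m\ge4$.

\begin{lemma}\label{lem:waste}
Let $D_1,D_2$ be $r$-round droplets within distance $2R$. Then
\[
\phi(D_1\vee D_2)\le\phi(D_1)+\phi(D_2)+C\,.
\]
If $D_2$ is at distance more than $Cr$ from every vertex of $D_1$, then
\[
\phi(D_1\vee D_2)\le\phi(D_1)+\phi(D_2)+C-cr\,.
\]
\end{lemma}

\begin{proof}
Choose $z_1\in D_1$ and $z_2\in D_2$ with $|z_1-z_2|\le2R$, and put $\alpha^{(j)}_i=h_i(D_j)-\ip{z_j}{u_i}\ge0$. By~\eqref{eq:phi},
\begin{equation}\label{eq:waste}
\phi(D_1\vee D_2)\le\phi(D_1)+\phi(D_2)+C-\sum_iw_i\min\{\alpha_i^{(1)},\alpha_i^{(2)}\}\,,
\end{equation}
which gives the first claim.

Let $D$ be $r$-round, and write $\alpha_i(z)=h_i(D)-\ip z{u_i}$. Among the vertices not on side $i$, the function $\alpha_i$ is minimized, by convexity, at one joined to side $i$ by a single side. So $\alpha_i\ge c_0r$ at all those vertices, for some $c_0>0$. If sides $i$ and $j$ are not adjacent, then no vertex lies on both. The affine function $\alpha_i+\alpha_j$ is then at least $c_0r$ on all of $D$.

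Call side $i$ \emph{close} to $z\in D$ if $\alpha_i(z)<c_0r/2$. We have shown that the sides close to $z$ are pairwise adjacent. Since $m\ge4$, there are at most two of them. If there are two, then $z$ is within distance $Cr$ of their common vertex. Under the second hypothesis, therefore, at most one side of $D_1$ is close to $z_1$, and at most two sides of $D_2$ are close to $z_2$. Since $m\ge4$, some index $i$ is close for neither. Its term in the sum in~\eqref{eq:waste} is at least $c_0r/2$.
\end{proof}

We now run a truncated form of the merging process from bootstrap percolation~\cite{AL,BSU}. Start from a finite collection $\cD$ of droplets. While two members with weighted perimeter at most $L$ are within distance $2R$, replace them by their join, making choices by a fixed rule. Let $\cD'$ be the final collection.

\begin{lemma}\label{lem:merge}
If $\gamma_*$ is large enough and $\cD$ is $(r,\gamma)$-sparse, then $\cD'$ is $(r,\gamma')$-sparse.
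\end{lemma}

\begin{proof}
Put $\kappa=2m+2$ and $\nu(D)=\phi(D)^{-\kappa}e^{-\gamma'\phi(D)}$. For $r$-round $D$ we have $\phi(D)\ge cr$, and so
\begin{equation}\label{eq:leaf}
e^{-\gamma\phi(D)}\le\tfrac12\nu(D)\,.
\end{equation}
We claim that also
\begin{equation}\label{eq:conv}
\sum\nu(D_1)\nu(D_2)\le\tfrac12\nu(D)\,,
\end{equation}
where the sum is over $r$-round pairs within distance $2R$ with $D_1\vee D_2=D$ and $\phi(D_2)\le\phi(D_1)\le L$.

Consider the terms with $\phi(D_2)=n$. Lemma~\ref{lem:waste} gives $\phi(D)\le3\phi(D_1)$, and then
\[
\nu(D_1)\nu(D_2)\le Ce^{C\gamma_0}n^{-\kappa}\nu(D)\,.
\]
There is an additional factor $e^{-c\gamma'r}$ on the right unless $D_2$ is within distance $Cr$ of a vertex of $D_1$. Since $0\le h_i(D)-h_i(D_1)\le Cn$, there are at most $Cn^m$ choices of $D_1$. Given $D_1$, there are at most $CL^2n^m$ choices of $D_2$. As $n\ge cr$, at most $Cn^m$ of them are within distance $Cr$ of a vertex of $D_1$. Choose $\gamma_*$ so that
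\[
L^2e^{-c\gamma'r}=e^{(6C_1-c\gamma')r}\le1\qquad\text{whenever }\gamma'\ge\gamma_*\,.
\]
Then the sum in~\eqref{eq:conv} is at most $Ce^{C\gamma_0}\nu(D)\sum_{n\ge cr}n^{-2}$, which is at most $\nu(D)/2$ for large $r$.

Each member of $\cD'$ is the root of a binary tree of merges whose leaves belong to $\cD$. Give a tree the weight $\prod e^{-\gamma\phi(D'')}$, with the product over its leaves $D''$. By~\eqref{eq:leaf},~\eqref{eq:conv} and induction on the depth, the total weight of all possible trees with root $D$ is at most $\nu(D)\le e^{-\gamma'\phi(D)}$. The leaves of the trees that occur are distinct members of $\cD$. A union bound over the trees, using the sparseness of $\cD$, proves the lemma.
\end{proof}

\subsection{Concluding Proposition~\ref{prop:step}}

Let $\cD$ be the given cover at time $s$, and let $\cD'$ be as above. Call $D\in\cD'$ \emph{small} if $\phi(D)\le r^2$, \emph{medium} if $r^2<\phi(D)\le L$, and \emph{large} otherwise. The small and medium droplets are at pairwise distance more than $2R$. By monotonicity,~\eqref{eq:buffer} and Lemma~\ref{lem:speed}, for all $t\in[s,s+\tau]$,
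\begin{equation}\label{eq:cover}
M_t\subset\bigcup_{D\text{ small or medium}}\Phi_{s,t}(D)\ \cup\bigcup_{D\text{ large}}(D+\lambda R\Delta)\ \cup\ F\,.
\end{equation}
So if $0\in M_t$ for some such $t$, then either $0\in F$, or the origin is within distance $\phi(D)$ of some $D\in\cD'$. By Lemmas~\ref{lem:speed} and~\ref{lem:merge}, this has probability at most
\[
e^{-c\lambda r}+\sum_{n\ge cr}Cn^me^{-\gamma'n}\le e^{-c\gamma r}\,,
\]
which proves item~2.

For item~1, call a small droplet $D$ \emph{stubborn} if the event of Lemma~\ref{lem:cure} fails for $(\Phi_{s,t}(D))_{t\in[s,s+\tau]}$. The new cover $\cD''$ consists of
\begin{enumerate}
\item[(a)] $D+\lambda R\Delta$ for each large $D$;
\item[(b)] $D+r\Delta$ for each medium $D$;
\item[(c)] $D+r\Delta$ for each stubborn $D$;
\item[(d)] for each other small $D$, the first $2r$-round hull of $\Phi_{s,t}(D)$, unless this set becomes empty first;
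\item[(e)] $z+\lambda\Delta$ for each fast $z$ whose square meets the hull of $M_0$.
\end{enumerate}
These finitely many droplets are $2r$-round, and they cover $M_{s+\tau}$ by~\eqref{eq:stable} and~\eqref{eq:cover}. Each has a \emph{source}, $D$ or $z$, and each source produces at most one of them.

Condition on the past up to time $s$. Distinct small droplets are stubborn independently. By Lemmas~\ref{lem:speed} and~\ref{lem:cure} and Cauchy--Schwarz, the probability that $n_1$ given small droplets are stubborn and $n_2$ given points are fast is at most $e^{-n_1r^3/2-cn_2\lambda r}$. Together with Lemma~\ref{lem:merge} and a union bound over sources, this gives
\[
\P(E_1,\dots,E_n\in\cD'')\le\prod_jW(E_j)
\]
for distinct $E_1,\dots,E_n$, where $W(E)$ is the sum of the following contributions.
\begin{itemize}
\item In each of (a) and (b), $E$ determines its source $D$, and $\phi(D)\ge(1-C/r)\phi(E)$. The contribution is at most $e^{-\gamma'(1-C/r)\phi(E)}$.
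\item In (c), $E$ determines its source and $\phi(E)\le2r^2$. The contribution is at most $e^{-r^3/2}\le e^{-\gamma\phi(E)}$.
\item In (d), there are at most $Cr^{2m}$ sources, all containing $E$. The contribution is at most $Cr^{2m}e^{-\gamma'\phi(E)}$.
\item In (e), $\phi(E)=\lambda\phi(\Delta)$. The contribution is at most $e^{-c\lambda r}\le e^{-\gamma\phi(E)}$.
\end{itemize}
Since $\phi(E)\ge cr$, we conclude that for large $r$,
\[
W(E)\le Cr^{2m}e^{-(\gamma-r^{-2/3}-C\gamma_0/r)\phi(E)}\le e^{-(\gamma-r^{-1/2})\phi(E)}\,.
\]
This proves Proposition~\ref{prop:step}, and with it Theorem~\ref{thm:fix}. \qed

\section{Non-fixation with three stable directions}

In this section we prove Theorem~\ref{thm:counter}. Let $u_1,u_2,u_3$ be primitive integer vectors in the given directions. For $R\ge\max_k|u_k|$, let $\cU_R$ consist of all sets
\[
X\subset\{y\in\Z^2:0<|y|\le R\}\qquad\text{with}\qquad\max_{y\in X}\ip y{u_k}\ge0\quad\text{for }k=1,2,3\,.
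\]
The three given directions are stable by definition. Let $u$ be any other direction. For each $k$, one of $u_k,u_k^\perp,-u_k^\perp$ lies in $\mathbb H_u$, and these three choices form a rule. So $u$ is unstable, and $\cU_R$ is critical with the required stable set. We construct the $\cU_R$-Ising dynamics as in Section~\ref{sec:coupling}, and fix $p\in(0,1)$.

\subsection{Comparison with a noisy automaton}

For $x=(x_1,x_2)\in\Z^2$, let $f_1(x)=-x_1$, $f_2(x)=-x_2$ and $f_3(x)=x_1+x_2$, so that $f_1+f_2+f_3=0$. Put
\[
P_1=\{(-1,0),(-1,1)\}\,,\qquad P_2=\{(0,-1),(1,-1)\}\,,\qquad P_3=\{(1,0),(0,1)\}\,.
\]
On $P_k$ we have $f_k=1$ and $|f_j|\le1$ for all $j$. For every $j$, some element of $P_k$ has $f_j\ge0$.

Let each point $(x,t)\in\Z^3$ be \emph{noisy} with probability $\varepsilon$, and each site $x\in\Z^2$ be \emph{marked} with probability $\rho>0$, all independently. Define $\zeta_0$ to be the set of marked $x$ for which $(x,0)$ is not noisy. For integers $t\ge1$, put $x\in\zeta_t$ if $(x,t)$ is not noisy and
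\begin{equation}\label{eq:automaton}
x\in\zeta_{t-1}\qquad\text{or}\qquad x+P_k\subset\zeta_{t-1}\text{ for some }k\,.
\end{equation}
We call $(x,t)$ \emph{filled} if $x\in\zeta_t$. The following is a block comparison of the usual kind.

\begin{lemma}\label{lem:block}
For every $\varepsilon_0>0$ there exist $R$, not depending on $p$, and disjoint finite blocks $B_x\subset\Z^2$, $x\in\Z^2$, with the following property. The noise and the marks can be defined from the rings and from $\sigma_0$ respectively, with $\varepsilon\le\varepsilon_0$ and $\rho>0$, so that whenever $(x,t)$ is filled, every birth ring in $B_x$ during $(t,t+1)$ leaves its vertex minus.
\end{lemma}

\begin{proof}
Choose positive integers $w_k$ with $\sum_kw_ku_k=0$. By inverting an integer matrix, we find an injective linear map $\iota:\Z^2\to\Z^2$ and $N\ge1$ with $w_k\ip{\iota x}{u_k}=Nf_k(x)$ for $k=1,2,3$. For a large integer $q$, consider the segments
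\[
S_1=\{(0,i)\}_i\,,\qquad S_2=\{(i,0)\}_i\,,\qquad S_3=\{(i,2q+1-i)\}_i\,,\qquad 1\le i\le2q\,.
\]
Let $S_k(x)=\iota((2q+1)x+S_k)$ and $B_x=\bigcup_kS_k(x)$. Over $B_x$, the function $\ip\cdot{u_k}$ is maximal at every point of $S_k(x)$. Take $R$ to exceed the diameter of the union of $B_x$ and the blocks indexed by $x+\bigcup_kP_k$.

Say that $B_x$ is \emph{occupied} if each of its three segments contains a minus. Suppose that $B_x$ is occupied, or that both blocks indexed by $x+P_k$ are occupied for some $k$. Let $y\in B_x$ be plus. For each $j$, one of these blocks contains a minus $y^j$ with $\ip{y^j-y}{u_j}\ge0$. Then $\{y^1-y,y^2-y,y^3-y\}$ is a rule, so a birth ring makes $y$ minus.

Mark $x$ if $B_x$ is all minus at time $0$; thus $\rho=(1-p)^{6q}$. Declare $(x,t)$ not noisy if each $S_k(x)$ contains a vertex, with index $i\equiv t\pmod 2$, that has a birth ring in $(t-1,t)$ and no death ring in $(t-1,t+1]$. Distinct points $(x,t)$ involve disjoint sets of rings, so the noise is i.i.d., with $\varepsilon\le3(1-(1-e^{-1})e^{-2})^q$. By the previous paragraph and induction on $t$, if $(x,t)$ is filled then $B_x$ is occupied throughout $[t,t+1]$. The lemma follows.
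\end{proof}

On $\Z^3$ we use the $\ell^\infty$ distance, and call two points adjacent if they are within distance $2$. Write $n(K)$ for the number of noisy points in $K$.

\begin{definition}
A finite nonempty connected set $K\subset\Z^3$ is \emph{dense} if $|K|\le34n(K)$. It is \emph{near} a point $z$ if it is within distance $60|K|$ of $z$. The point $z$ is \emph{$n$-calm} if no dense set of size at most $n$ is near it, and \emph{calm} if it is $n$-calm for all $n$.
\end{definition}

The number of connected sets of size $n$ near $z$ is at most exponential in $n$, and each is dense with probability at most $2^n\varepsilon^{n/34}$. So we can fix $\varepsilon_0$, and hence $R$, such that
\begin{equation}\label{eq:dense}
\P(\text{some dense set of size $n$ is near }z)\le e^{-500n}\qquad\text{for all }z\text{ and }n\,.
\end{equation}
In particular, each point is calm with probability at least $1/2$. Call an event \emph{increasing} if it is preserved by adding marks and removing noise. Being filled and being $n$-calm are increasing events. By Harris's inequality~\cite{Ha}, the probability of an intersection of increasing events is at least the product of their probabilities.

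\subsection{Growing a triangle from one seed per row}

Let \emph{row $j$} be the set $\{x\in\Z_{\ge0}^2:x_1+x_2=j\}$, let $\mathsf T_L$ be the union of rows $0,\dots,L$, and put $s_j=4j(j+1)$. A \emph{seed} for row $j$ is a filled point $(y_j,s_j)$ with $y_j$ in row $j$.

\begin{prop}\label{prop:grow}
Let $L,H$ be both finite or both infinite. Suppose that
\begin{enumerate}
\item[(i)] each row $j\le L$ has a seed $(y_j,s_j)$ that is not near any dense subset of $\mathsf T_L\times\Z_{\ge0}$;
\item[(ii)] no dense subset of $\mathsf T_L\times[0,H]$ has more than $L/7$ points.
\end{enumerate}
Then for all $j\le L$, every $L$-calm point of $\mathsf T_j\times[s_{j+1},H]$ is filled. (If $L=\infty$, then (ii) is vacuous and $L$-calm means calm.)
\end{prop}

To prove this, we define a domain $\Omega_t$ that starts at $\Omega_0=\{y_0\}$ and gains one site at each multiple of $8$, until it equals $\mathsf T_L$. The site $y_j$ is added at time $s_j$. The other $j$ sites of row $j$ are added at times $s_j+8,\dots,s_j+8j$, in such a way that the added part of the row is always an interval. Note that $s_{j+1}=s_j+8(j+1)$. If a site $x$ other than the $y_j$ is added at time $t$, then $x+P_k\subset\Omega_{t-1}$ for $k=1$ or $k=2$.

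A \emph{hole} is an unfilled point $(x,t)$ with $x\in\Omega_t$. There is no hole at time $0$. Using~\eqref{eq:automaton}, we assign to each hole $z=(x,t)$ that is not noisy three holes $e_1(z),e_2(z),e_3(z)$ at time $t-1$, its \emph{excuses}.
\begin{itemize}
\item Suppose $x\in\Omega_{t-1}$. If $x+P_k\subset\Omega_{t-1}$, let $e_k(z)$ be a hole in $(x+P_k)\times\{t-1\}$. Otherwise let $e_k(z)=(x,t-1)$, and say that $z$ is \emph{$k$-stuck}.
\item Suppose $x$ is added at time $t$. Then $z$ is not one of the seeds. Choose $k$ with $x+P_k\subset\Omega_{t-1}$, and let all three excuses be the same hole in $(x+P_k)\times\{t-1\}$.
\end{itemize}
The \emph{$t$-clusters} are the components of the graph on the holes of time at most $t$ in which each hole is joined to its excuses. A \emph{triple at time $t$} is a sequence $\mathbf z=(z_1,z_2,z_3)$ of holes of time $t$, not necessarily distinct, in the same $t$-cluster. Put $\spn\mathbf z=\sum_kf_k(z_k)$, where $f_k$ acts on the spatial coordinate. The triple is \emph{jammed} if $8\nmid t$ and $z_k$ is $k$-stuck for every $k$.

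The next lemma adapts the explanation trees of~\cite{To,BS,Ga} to a growing domain with boundary.

\begin{lemma}\label{lem:explain}
Suppose there is no jammed triple before time $t$. Then every triple $\mathbf z$ at time $t$ is contained in a connected subset $K$ of its $t$-cluster such that
\begin{equation}\label{eq:explain}
|K|+6\spn\mathbf z+3(t\bmod8)\le34n(K)-12+6\cdot\mathbf 1\{\mathbf z\text{ is jammed}\}\,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is vacuous. A noisy hole $z$ of time $t$ is its own $t$-cluster. In that case $\spn\mathbf z=0$, and $K=\{z\}$ works.

Otherwise let $z_k'=e_k(z_k)$ and $g=\sum_k(f_k(z'_k)-f_k(z_k))$. If $8\mid t$, then $g\ge-3$. If $8\nmid t$, then $g$ is the number of $k$ for which $z_k$ is not $k$-stuck. So $g\ge1$, unless $\mathbf z$ is jammed, in which case $g=0$.

Link two distinct $(t-1)$-clusters if they contain excuses $a$ and $b$ of a common hole of time $t$. We call $a,b$ the endpoints of the link; they are adjacent in $\Z^3$. Since $z_1,z_2,z_3$ lie in one $t$-cluster, the clusters of $z_1',z_2',z_3'$ are connected by links. Take a minimal tree of links connecting them, and let $\Gamma_1,\dots,\Gamma_l$ be its clusters.

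Define a triple $\mathbf z^i$ in $\Gamma_i$ at time $t-1$ as follows. If $z_k'\in\Gamma_i$, let $z^i_k=z_k'$. If not, let $z^i_k$ be the endpoint in $\Gamma_i$ of the first link on the path from $\Gamma_i$ towards $z_k'$. For fixed $k$, the list $z_k^1,\dots,z_k^l$ consists of $z_k'$ and one endpoint of each link. So $\sum_i\spn\mathbf z^i$ equals $\sum_kf_k(z'_k)$ plus, for each link, a term $\sum_kf_k(a_k)$ with each $a_k\in\{a,b\}$. Such a term is a sum of some of the three numbers $f_k(b)-f_k(a)$. These lie in $[-2,2]$ and add up to zero, so the term is at least $-2$. Therefore
\[
\sum_i\spn\mathbf z^i\ge\spn\mathbf z+g-2(l-1)\,.
\]

Apply the inductive hypothesis to each $\mathbf z^i$ to get disjoint sets $K_i\subset\Gamma_i$, and put $K=\{z_1,z_2,z_3\}\cup\bigcup_iK_i$. By minimality of the tree, both endpoints of every link belong to the triples $\mathbf z^i$. Hence $K$ is connected. Writing $\psi=3((t-1)\bmod8)$, we get
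\begin{align*}
|K|+6\spn\mathbf z&\le3+\big(34n(K)-l(12+\psi)\big)-6g+12(l-1)\\
&\le34n(K)-12+(3-6g-\psi)\,.
\end{align*}
If $8\mid t$, then $\psi=21$ and $3-6g-\psi\le0$. If $8\nmid t$, then $\psi+3=3(t\bmod8)$ and $3-6g-\psi=-3(t\bmod8)+6(1-g)$. In both cases~\eqref{eq:explain} follows.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Proposition~\ref{prop:grow}}}]
We first show that there is no jammed triple up to time $H$. Suppose otherwise. Let $\mathbf z$ be one at the earliest possible time $t$, and let $K\subset\mathsf T_L\times[0,t]$ be given by Lemma~\ref{lem:explain}. Write $\Omega_t=\mathsf T_{j-1}\cup I$, where $I$ is a nonempty interval of row $j$.

A $1$-stuck hole lies on the axis $x_1=0$ or at the end of $I$ with the smallest $x_1$. A $2$-stuck hole lies on the axis $x_2=0$ or at the end of $I$ with the smallest $x_2$. A $3$-stuck hole lies in row $j-1$ or row $j$. Since $\min_Ix_1+\min_Ix_2=j-|I|+1$, it follows that
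\[
\spn\mathbf z\ge|I|-2\ge-1\,.
\]
So~\eqref{eq:explain} shows that $K$ is dense. Using $n(K)\le|K|$, it also gives
\[
\spn\mathbf z+1\le6|K|\,,\qquad\text{and hence}\qquad|I|\le7|K|\,.
\]

If $t\ge s_{L+1}$, then $|I|=L+1$, contradicting (ii). Otherwise $0\le t-s_j<8|I|\le56|K|$. If $z_1$ or $z_2$ lies in $I$, its spatial distance to $y_j$ is at most $|I|\le7|K|$. If not, both lie on their axes, so $\spn\mathbf z\ge j-1$. Then their spatial distance to $y_j$ is at most $j\le6|K|$. Either way $K$ is near $(y_j,s_j)$, contradicting (i).

Now let $z\in\mathsf T_j\times[s_{j+1},H]$ be unfilled, and hence a hole. Lemma~\ref{lem:explain} applied to $(z,z,z)$, which has span zero, gives a dense subset of $\mathsf T_L\times[0,H]$ containing $z$. By (ii) it has at most $L/7$ points, so $z$ is not $L$-calm.
\end{proof}

\subsection{The cost of a triangle decreases with the scale}

\begin{definition}
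An \emph{$L$-certificate} is an increasing event that depends only on the marks and noise at sites within distance $100L$ of the origin, and on which every $L$-calm point of $\mathsf T_L\times[s_{L+1},e^{40L}]$ is filled. Let $\pi_L$ be the largest probability of an $L$-certificate, and let $\theta_L=-\frac1L\log\pi_L$.
\end{definition}

The maximum exists because a countable union of certificates is a certificate. Also $\theta_L<\infty$, since we can require $\mathsf T_L$ to be marked and free of noise up to time $e^{40L}$. We fix an optimal certificate for each $L$.

\begin{prop}\label{prop:cost}
For all sufficiently large $L$, depending on $p$, we have $\pi_L\ge e^{-L}$.
\end{prop}

\begin{proof}
Let $L$ be large, and put $r=\lceil\frac1{16}\log L\rceil$ and $j_*=\lceil L^{1/4}\rceil$. We build an $L$-certificate by intersecting three kinds of increasing events.

\smallskip\noindent\emph{The first rows.} For each $j<j_*$, require that the site $(j,0)$ be marked and free of noise at times $0,\dots,s_j$, and that $((j,0),s_j)$ be $r$-calm. This gives an $r$-calm seed for each of these rows. By Harris's inequality, the probability is at least $\exp(-C_pL^{3/4})$, for a constant $C_p$ depending on $p$.

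\smallskip\noindent\emph{The remaining rows.} Cover rows $j_*,\dots,L$ by at most $L/r$ bands of $r+1$ consecutive rows. Consider the band starting at row $j\in[j_*,L]$. Call a site $v$ in row $j$ a \emph{helper} if the translate by $v$ of the $r$-certificate holds, and the points
\begin{equation}\label{eq:outputs}
\big(v+(i,0),\,s_{j+i}\big)\,,\qquad0\le i\le r\,,
\end{equation}
are all $r$-calm. Since $s_{r+1}\le s_j$ and $s_{L+r}\le e^{40r}$, these points are then filled. They form $r$-calm seeds for all rows of the band.

By Harris's inequality, $v$ is a helper with probability at least $2^{-r-1}\pi_r$. This event depends only on sites within distance $100r$ of $v$. Since $j\ge e^{4(r-1)}$, row $j$ contains at least $e^{3r}$ sites at pairwise distance more than $200r$, and these are helpers independently. So the band has a helper with probability at least
\[
\tfrac12\min\{1,e^{3r}2^{-r-1}\pi_r\}\ge\tfrac12\min\{1,e^{2r}\pi_r\}\,.
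\]
We require that every band have a helper.

\smallskip\noindent\emph{Large dense sets.} Require that no dense subset of $\mathsf T_L\times\Z_{\ge0}$ with more than $r$ points be near a point of $\mathsf T_L\times[0,s_L]$. Require also that condition (ii) of Proposition~\ref{prop:grow} hold with $H=e^{40L}$. By~\eqref{eq:dense}, one of these requirements fails with probability at most
\[
CL^4e^{-500r}+CL^2e^{40L-500L/7}\le\tfrac12\,,
\]
where $C$ is an absolute constant.

\smallskip
On the intersection of these events, the hypotheses of Proposition~\ref{prop:grow} hold, so the intersection is an $L$-certificate. By Harris's inequality,
\[
\pi_L\ge\tfrac12\,e^{-C_pL^{3/4}}\Big(\tfrac12\min\{1,e^{2r}\pi_r\}\Big)^{L/r}\,.
\]
Taking logarithms gives $\theta_L\le\max\{\theta_r-2,0\}+o(1)$ as $L\to\infty$. Hence there is $L_0$ such that for all $L\ge L_0$,
\[
\theta_L\le\max\{\theta_r-1,\,1\}\,.
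\]
Let $k(L)$ be the number of iterations of $L\mapsto\lceil\frac1{16}\log L\rceil$ needed to get below $L_0$. Then $\theta_L\le\max\{\max_{n<L_0}\theta_n-k(L),\,1\}$. Since $k(L)\to\infty$, we have $\theta_L\le1$ for all large $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Let $G_j$ be the increasing event that row $j$ has a calm seed. Each $G_j$ has positive probability, by the argument used above for the first rows.

Now let $j$ be large and put $r=\lceil\frac14\log j\rceil$, so that $s_{r+1}\le s_j\le e^{40r}$. For a site $v$ in row $j$, consider the event that the translate by $v$ of the $r$-certificate holds and $(v,s_j)$ is $r$-calm. On this event $(v,s_j)$ is a seed. By Proposition~\ref{prop:cost} and Harris's inequality, the event has probability at least $e^{-r}/2$. As before, at least $e^{3r}$ of these events are independent. Using~\eqref{eq:dense} to exclude dense sets with more than $r$ points, we get
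\[
\P(G_j^c)\le\exp(-e^{2r}/2)+2(j+1)e^{-500r}\,.
\]
This is summable in $j$, so $\P(\bigcap_jG_j)>0$ by Harris's inequality.

On $\bigcap_jG_j$, Proposition~\ref{prop:grow} applies with $L=H=\infty$. Thus for each $x\in\Z_{\ge0}^2$, every calm point $(x,t)$ with $t$ sufficiently large is filled. The marks and the noise are ergodic under the spatial shift by $(-1,-1)$. So almost surely the same conclusion holds in some quadrant $(-n,-n)+\Z^2_{\ge0}$ with $n\ge0$. In particular, almost surely every calm point $(0,t)$ with $t$ sufficiently large is filled.

Fix a vertex $y\in B_0$. The event that $(0,t)$ is calm and $y$ has a birth ring in $(t,t+1)$ has probability at least $\frac12-e^{-1}>0$. The rings are ergodic under the time shift by $2$, so almost surely this event occurs for infinitely many $t\ge0$. By Lemma~\ref{lem:block}, $y$ is almost surely minus at arbitrarily large times. By translation invariance, the same is true of every vertex.

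Finally, $R$ does not depend on $p$, and the dynamics is symmetric under exchanging plus and minus. Applying the above with $1-p$ in place of $p$ shows that every vertex is also plus at arbitrarily large times. Hence every vertex flips infinitely often. \qed

\end{document}
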